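\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Optimal regularity with specular reflection]{A short proof of the optimal regularity for the Kolmogorov equation with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
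We give a short proof of a theorem of Ros-Oton and Weidner on the equation $\partial_tf+v\cdot\nabla_xf-\Delta_vf=h$ in a bounded smooth domain with specular reflection. Solutions are smooth off the grazing set, they are $C^{4,1}$ in the kinetic sense up to it, and they need not be $C^5$. We reflect the solution across the boundary and build its expansion one degree at a time from a single interior lemma. The proof uses no blow-up argument, no Liouville theorem and no theory of the in-flow problem, and it improves the velocity weights in the estimate.
\end{abstract}

\maketitle

\section{Introduction}

Kinetic equations describe a gas or a plasma through the density $f(t,x,v)$ of particles with position $x$ and velocity $v$ at time $t$. Collisions smooth only the velocity variable, and regularity in $x$ has to come from their interplay with transport. The basic model for this mechanism is Kolmogorov's equation
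\begin{equation}\label{eq:K}
\partial_tf+v\cdot\nabla_xf-\Delta_vf=h\quad\text{in }\cD:=(0,T)\times\Omega\times\R^n .
\end{equation}
When particles collide elastically with the wall, it is coupled with the specular reflection condition
\begin{equation}\label{eq:SR}
f(t,x,v)=f(t,x,\mathcal R_xv)\quad\text{for }x\in\partial\Omega,\qquad \mathcal R_xv=v-2(v\cdot n_x)n_x,
\end{equation}
where $n_x$ is the outer unit normal. We write $\cD'=(0,T)\times\overline\Omega\times\R^n$, and we denote by $\gamma_0$ the grazing set, which consists of the points of $\cD'$ with $x\in\partial\Omega$ and $v\cdot n_x=0$.

The following is known about the regularity of solutions.
\begin{itemize}
\item They are smooth in the interior \cite{Kol34,Hor67}.
\item Flattening the boundary and extending $f$ by mirror reflection gives an interior equation with a discontinuous drift. This yields H\"older estimates up to the boundary \cite{GHJO20,DGY22,Sil22,Zhu24}.
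\item Ros-Oton and Weidner \cite{RW25} proved that solutions are smooth off $\gamma_0$, that they belong to the kinetic H\"older space $C^{4,1}_\ell$ up to $\gamma_0$, and that this is optimal.
\item Kim and Weidner \cite{KW26a,KW26b} extended the method of \cite{RW25} to in-flow, diffuse and Maxwell conditions, where the optimal exponent is at most $\frac12$.
\end{itemize}
The proof in \cite{RW25} is, to our knowledge, the only one available for the specular problem. It runs separate blow-up arguments at outgoing, incoming and grazing points. Each has its own Liouville theorem, and the last one requires a classification of solutions in terms of confluent hypergeometric functions. The discontinuity of the reflected equation seems to exclude a more direct route, which raises the question:
\[
\textit{Does the optimal regularity follow from mirror reflection and interior estimates?}
\]
We show that it does.

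\subsection{Main result}

Let $\jp v=1+|v|$. The spaces $C^{k,1}_\ell$ and the notion of weak solution are recalled in Section \ref{sec:prelim}. We write $[h]_*$ for the supremum of the $C^{3,1}_\ell$ seminorms of $h$ over all kinetic cylinders of radius at most one that are contained in $\cD$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be a bounded smooth domain, let $h\in C^\infty(\cD)$ be bounded, and let $f$ be a weak solution to \eqref{eq:K}--\eqref{eq:SR}.
\begin{itemize}
\item[(i)] If $h$ is smooth in $\cD'\setminus\gamma_0$, then so is $f$.
\item[(ii)] For every compact interval $I\subset(0,T)$,
\[
\|f\|_{C^{4,1}_\ell(I\times\overline\Omega\times\R^n)}\le C\big(\|\jp v^{8n+14}f\|_{L^1(\cD)}+[h]_*\big),
\]
where $C$ depends only on $n$, $\Omega$ and the distance from $I$ to $\{0,T\}$.
\end{itemize}
Moreover, whenever $\partial\Omega$ contains a flat piece, there are $h\in C_c^\infty(\overline\Omega\times\R^n)$ and a compactly supported stationary solution $f$ such that $f\notin C^5_\ell(I\times\overline\Omega\times\R^n)$.
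\end{theorem}

This contains \cite[Theorem 1.1]{RW25}. There $T$ is fixed, the weight on $f$ is $\jp v^{36n+73}$, and $[h]_*$ is replaced by the larger norm $\|h\|_{C^4_{\ell,4}}$. That norm adds $\|\jp v^4h\|_{L^\infty}$ and inserts the weight $\jp v^4$ in the supremum. The hypothesis on $h$ in (i) is clearly necessary. We do not treat the variants for general coefficients and for domains of finite smoothness that are also considered in \cite{RW25}.

We use no result from \cite{RW25}. The outside ingredients are the interior De Giorgi estimates, classical facts about Kolmogorov's operator with constant coefficients, and Campanato's characterization of H\"older spaces.

\subsection{Strategy of the proof}

After flattening and reflecting, we have an equation $Lu=F$ in a full neighborhood of the boundary. Its drift and its source are smooth on each side of $\{x_n=0\}$, and they jump across this interface.

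\subsubsection*{The leading term does not see the interface}
Suppose that $u$ vanishes to order $j-\frac12$ at a point and that $Lu$ vanishes to order $j-\frac32$. Then $u$ is a homogeneous polynomial of degree $j$ up to an error of order $j+\frac12$ (Lemma \ref{lem:lead}). This holds for every $j$, and it only requires the drift to be bounded. We can therefore expand $u$ one degree at a time, as long as we can cancel the leading term of the source at each step by subtracting a continuous \emph{corrector}.

\subsubsection*{Correctors}
At a non-grazing point the interface is transversal to the transport field. Correctors of all degrees are then found by integrating polynomials in time, and this gives (i). At a grazing point, with $L_0$ the frozen operator, they come from the identity
\[
L_0(|x_n|\pi)=\sgn(x_n)v_n\pi+|x_n|L_0\pi .
\]
The first source that piecewise polynomials cannot produce is $|x_n|$, which has kinetic degree three. It needs one more corrector $\cT$, of degree five, which we obtain by integrating a solution of the heat equation in time. A parity argument rules out a logarithm, and this is why the endpoint $C^{4,1}_\ell$ is attained.

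\subsubsection*{Sources of the ideas}
The theorem, the role of a homogeneous function of degree five, and the passage from pointwise expansions to uniform estimates through the distances to the grazing set and to the boundary are due to \cite{RW25}. So is the idea of bounding the source by its seminorm and by the solution. The reflection is that of \cite{GHJO20,DGY22,Sil22,Zhu24}. Lemma \ref{lem:lead} is a kinetic version of a theorem of Bers \cite{Ber55}, and we prove it by Campanato's method \cite{Cam64}; see \cite{Loh23} for this method in kinetic theory. Pointwise Schauder estimates were derived by induction on the order of vanishing by Han \cite{Han98,Han00}, and in Carnot groups by Price \cite{Pri16}. Our contribution is to run this induction across the reflecting interface, together with the explicit correctors that make it possible.

\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes the notation and sets up the reflected equation. Section \ref{sec:exp} proves the pointwise expansions. In Section \ref{sec:reg} we deduce parts (i) and (ii) of Theorem \ref{thm:main}, and Section \ref{sec:ex} contains the counterexample.

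\section{Preliminaries}\label{sec:prelim}

\subsection{Kinetic geometry and H\"older spaces}

For $z=(t,x,v)$ and $z_0=(t_0,x_0,v_0)$ we set
\begin{gather*}
z_0\circ z=(t_0+t,x_0+x+tv_0,v_0+v),\qquad S_rz=(r^2t,r^3x,rv),\\
\|z\|=\max\{|t|^{1/2},|x|^{1/3},|v|\},\qquad Q_r=\{\|z\|<r\},\qquad Q_r(z_0)=z_0\circ Q_r .
\end{gather*}
Then $\|z\circ z'\|\le\|z\|+\|z'\|$, $\|z^{-1}\|\le2\|z\|$ and $|Q_r|=r^{4n+2}|Q_1|$. Using \emph{coordinates centered at $z_0$} means replacing each function $g$ by $g(z_0\circ\cdot)$. This leaves $X=\partial_t+v\cdot\nabla_x$ and $\nabla_v$ unchanged.

Degrees and homogeneity refer to $S_r$, so that $t,x,v$ have degrees $2,3,1$. The space $\cP_k$ of polynomials of degree at most $k$ is invariant under recentering and dilation. For $g:E\to\R$ let
\[
[g]_{C^{k,1}_\ell(E)}=\sup_{z_0\in\overline E}\ \inf_{p\in\cP_k}\ \sup_{z\in E\setminus\{z_0\}}\frac{|g(z)-p(z)|}{\|z_0^{-1}\circ z\|^{k+1}},\qquad
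\|g\|_{C^{k,1}_\ell(E)}=\sup_E|g|+[g]_{C^{k,1}_\ell(E)} .
\]
We say that $g\in C^5_\ell(E)$ if for each $z_0\in E$ there is $p\in\cP_5$ with $g(z)-p(z)=o(\|z_0^{-1}\circ z\|^5)$. Since $\|z_0^{-1}\circ z\|$ is comparable to the kinetic distance of \cite{IS21}, these are the spaces used in \cite{RW25}.

We also need a pointwise version at scale $r$. For $z_0\in\overline E$, let $N_k(g;z_0,r)$ be the infimum of all $M$ for which some $p\in\cP_k$ satisfies $|p|\le M$ in $Q_1$ and
\[
|g(z_0\circ S_rz)-p(z)|\le M\|z\|^{k+1}\qquad\text{whenever }z\in Q_1,\ z_0\circ S_rz\in E .
\]
If $g$ is smooth with bounded derivatives on a convex subset of $Q_1$, Taylor's formula bounds all of these quantities. Indeed, $|z|\le C\|z\|$ on bounded sets, and monomials of degree above $k$ are $O(\|z\|^{k+1})$.

We write $\|g\|_{\nu,E}=(|E|^{-1}\int_E|g|^\nu)^{1/\nu}$ and $\|g\|_{\infty,E}=\|g\|_{L^\infty(E)}$. If $|E\cap Q_r|\ge\kappa|Q_r|$, then
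\begin{equation}\label{eq:poly}
\|p\|_{\infty,Q_r}\le C(n,k,\kappa)\,\|p\|_{2,E\cap Q_r}\qquad\text{for all }p\in\cP_k .
\end{equation}
This follows by scaling, because the measure of $Q_1\cap\{|p|<\eps\|p\|_{\infty,Q_1}\}$ tends to zero with $\eps$, uniformly in $p\in\cP_k$.

\begin{lemma}\label{lem:camp}
Let $\beta>k$, $\nu\in\{2,\infty\}$, and let $V$ be a subspace of $\cP_k$. Let $E\subset Q_1$ satisfy $|E\cap Q_r|\ge\kappa|Q_r|$ for all $r\le1$. If $\min_{p\in V}\|g-p\|_{\nu,E\cap Q_r}\le Mr^\beta$ for all $r\le1$, then there is a single $p\in V$ such that
\[
\|g-p\|_{\nu,E\cap Q_r}\le CMr^\beta\quad\text{for all }r\le1,\qquad \|p\|_{\infty,Q_1}\le C(M+\|g\|_{\nu,E}).
\]
\end{lemma}

\begin{proof}
Let $p_r$ be a minimizer. By \eqref{eq:poly}, the coefficients of degree $j$ of $p_r-p_{r/2}$ are bounded by $CMr^{\beta-j}$. Summing over dyadic $r$ gives a limit $p\in V$ with $\|p-p_r\|_{\infty,Q_r}\le CMr^\beta$ for such $r$. Both claims follow, the second by applying \eqref{eq:poly} to $p_1$.
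\end{proof}

\subsection{Weak solutions and interior estimates}

As in \cite{Sil22}, we call $f$ a weak solution to \eqref{eq:K}--\eqref{eq:SR} if $f,\nabla_vf\in L^2_{\rm loc}(\cD')$ and
\[
\int_\cD\big(-fX\varphi+\nabla_vf\cdot\nabla_v\varphi-h\varphi\big)=0
\]
for every $\varphi\in C_c^\infty(\cD')$ that satisfies \eqref{eq:SR}. There is no boundary term because $f\varphi\,v\cdot n_x$ is odd under $\mathcal R_x$.

In the interior we consider operators
\begin{equation}\label{eq:L}
Lu=Xu-\dv_v(a\nabla_vu)+b\cdot\nabla_vu,\qquad a=a^T=a(t,x),\quad \Lambda^{-1}\le a\le\Lambda,\quad |b|\le\Lambda .
\end{equation}
Whenever we write $Lu$, we assume that $u,\nabla_vu\in L^2_{\rm loc}$, and $Lu$ is understood as a distribution. We use two known facts.

\smallskip
\emph{Constant coefficients} \cite{Kol34,Hor67}. Let $L_0$ be as in \eqref{eq:L} with $a$ constant and $b=0$. Then $L_0$ is hypoelliptic, and distributional solutions of $L_0H=0$ in $Q_1$ satisfy
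\begin{equation}\label{eq:hypo}
\|H\|_{C^j(Q_{1/2})}\le C(n,\Lambda,j)\|H\|_{2,Q_1}\qquad\text{for all }j .
\end{equation}
If $G_0,G\in L^2(Q_r)$ are extended by zero, convolution with Kolmogorov's fundamental solution gives a solution of $L_0\psi=G_0+\dv_vG$ that vanishes for $t<-r^2$. The energy inequality bounds $\sup_{|t|<r^2}\|\psi(t)\|_{L^2(\R^{2n})}$ by $C(r\|G_0\|_{L^2}+\|G\|_{L^2})$, so that
\begin{equation}\label{eq:energy}
\|\psi\|_{2,Q_r}\le C\big(r^2\|G_0\|_{2,Q_r}+r\|G\|_{2,Q_r}\big).
\end{equation}

\emph{Bounded measurable coefficients} \cite{PP04,GIMV19,GM22}. If $L$ is as in \eqref{eq:L}, $r\le2$, and $Lu$ is bounded in $Q_r(z_0)$, then $u$ is continuous there and
\begin{equation}\label{eq:DG}
\|u\|_{\infty,Q_{r/2}(z_0)}+r\|\nabla_vu\|_{2,Q_{r/2}(z_0)}\le C(n,\Lambda)\big(\|u\|_{1,Q_r(z_0)}+r^2\|Lu\|_{\infty,Q_r(z_0)}\big).
\end{equation}
This is \cite[Theorem 7, Propositions 9 and 12]{GM22}, after recentering, scaling, and covering by one-sided cylinders. The local $L^\infty_tL^2_{x,v}$ bound assumed there follows from the energy inequality above, applied to a cutoff of $u$.

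\subsection{Flattening and reflecting}

Every point of $\overline\Omega$ is the center of a ball $B$, of radius depending only on $\Omega$, that carries a diffeomorphism $\phi$ with
\[
\phi(B\cap\Omega)=\phi(B)\cap\{y_n>0\},\qquad |\nabla\phi_n|=1,\qquad \nabla\phi_i\cdot\nabla\phi_n=0\quad(i<n).
\]
The derivatives of $\phi$ and $\phi^{-1}$ are bounded in terms of $\Omega$. Near $\partial\Omega$ we take normal coordinates, so that $\phi_n$ is the signed distance and the other $\phi_i$ are constant along normals. Away from $\partial\Omega$ we take a translation. Put
\[
\Phi(t,x,v)=(t,\phi(x),D\phi(x)v)=(t,y,w),\qquad \tilde g=g(\Phi^{-1}(\cdot)).
\]
By the chain rule, $X-\Delta_v$ becomes an operator of the form \eqref{eq:L} in the variables $(t,y,w)$, with $a=D\phi\,D\phi^T$ and $b=D^2\phi[v,v]$. Thus $b$ is a quadratic form in $w$ whose coefficients are smooth in $y$, and
\begin{equation}\label{eq:block}
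a^{nn}=1,\qquad a^{in}=0\quad(i<n).
\end{equation}
Let $R$ denote the change of sign of the last coordinate in $\R^n$, and set $R(t,y,w)=(t,Ry,Rw)$. This map is a group automorphism that commutes with $S_r$ and preserves $\|\cdot\|$. On the boundary, $\Phi$ turns $\mathcal R_x$ into $R$.

A function is \emph{even} if $g(Rz)=g(z)$. An operator is \emph{even} if $a(Rz)=Ra(z)R$ and $b(Rz)=Rb(z)$. Let $\bar f$, $\bar h$ and $\bar L$ be the even extensions of $\tilde f$, $\tilde h$ and the flattened operator from $\{y_n>0\}$. By \eqref{eq:block} we have $RaR=a$, so the extended $a$ is continuous. Moreover,
\begin{equation}\label{eq:refl}
\bar L\bar f=\bar h\qquad\text{in }(0,T)\times\{y:(y',|y_n|)\in\phi(B)\}\times\R^n .
\end{equation}
To see this, note that the Jacobian of $\Phi$ depends only on $y$, so it can be absorbed into the test function without affecting its symmetry. Hence the weak form of the flattened equation holds in $\{y_n>0\}$ for all test functions with $\varphi(z)=\varphi(Rz)$ on $\{y_n=0\}$. For an arbitrary $\varphi$, the weak form of \eqref{eq:refl} is this identity for $\varphi+\varphi(R\,\cdot)$.

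From now on we also write $(t,x,v)$ for the flattened variables. We call $Q^\pm_r(z_0)=Q_r(z_0)\cap\{\pm x_n>0\}$ the two \emph{sides} of a cylinder. They are convex in coordinates centered at $z_0$. If $z_0$ lies in the closure of a side, that side occupies at least half of the cylinder.

\begin{definition}
A function on $Q_1(z_0)$ is \emph{piecewise regular} if it is smooth on each side and, in coordinates centered at $z_0$, its derivatives of order $j$ are bounded by constants $\Lambda_j$. An operator \eqref{eq:L} is \emph{admissible} in $Q_1(z_0)$ if $a$ and $b$ are piecewise regular, and $a$ is continuous and satisfies \eqref{eq:block}.
\end{definition}

In Section \ref{sec:exp} and Subsection \ref{sub:half}, constants depend only on $n$, the order of the expansion, and the bounds $\Lambda,\Lambda_j$ for $L$. The same goes for the bounds of the piecewise regular functions that we construct. In particular, they do not depend on $z_0$.

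Let $L$ be admissible. If $m$ is continuous and piecewise regular, then $Lm$ is piecewise regular and can be computed on each side separately. This is because $X$ has order one and $\nabla_v$ is tangent to the interface. We denote by $L^\rho$ the operator with coefficients $a(S_\rho\,\cdot)$ and $\rho\,b(S_\rho\,\cdot)$, so that
\[
L^\rho[u(S_\rho\,\cdot)]=\rho^2(Lu)(S_\rho\,\cdot).
\]
If $Q_\rho(z_1)\subset Q_1(z_0)$, then $L^\rho$ is admissible in $Q_1(S_{1/\rho}z_1)$.

\begin{lemma}\label{lem:chart}
Let $z_0\in\cD'$ with $x_0\in\frac12B$, and let $r\le c_0\jp{v_0}^{-2}$, where $c_0=c_0(\Omega)$ is small. Then $\bar L^r$ is admissible in $Q_1(S_{1/r}\Phi(z_0))$, and every function $g$ on $\cD$ satisfies
\[
N_k(g;z_0,r/C)\le CN_k(\tilde g;\Phi(z_0),r),\qquad N_k(\tilde g;\Phi(z_0),r/C)\le CN_k(g;z_0,r).
\]
All bounds depend only on $n$, $k$ and $\Omega$.
\end{lemma}

\begin{proof}
The first claim holds because $b$ is quadratic in the velocity and $r\jp{v_0}^2\le c_0$. For the second, define $\Psi$ by $\Phi(z_0\circ S_rz)=\Phi(z_0)\circ S_r\Psi(z)$. Explicitly, $\Psi(z)=(t,\xi,\partial_t\xi+D_x\xi\,v)$, where
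\[
\xi(t,x)=r^{-3}\big[\phi(x_0+r^2tv_0+r^3x)-\phi(x_0)-r^2tD\phi(x_0)v_0\big].
\]
Both $\xi$ and $\partial_t\xi$ vanish at the origin, $D_x\xi$ is bounded, and each derivative of $\xi$ of order at least two is $O(r\jp{v_0}^2)$. Hence $\Psi$ has bounded derivatives in $Q_1$ and $|\xi|\le C(|x|+t^2)$, which gives $\|\Psi(z)\|\le C\|z\|$. If $p$ and $M$ are as in the definition of $N_k(\tilde g;\Phi(z_0),r)$, then
\[
|g(z_0\circ S_rz)-p(\Psi(z))|\le CM\|z\|^{k+1}\qquad\text{for }\|z\|<1/C .
\]
Replacing $p(\Psi(z))$ by its Taylor polynomial proves the first inequality. The second follows by using $\phi^{-1}$ in place of $\phi$.
\end{proof}

\section{Pointwise expansions}\label{sec:exp}

In this section we use coordinates centered at the point under consideration. We write
\[
L_0=X-a(0):D_v^2,\qquad \cE(u,r)=\|u\|_{\infty,Q_r}+r^2\|Lu\|_{\infty,Q_r}.
\]
If $|a(z)-a(0)|\le C\|z\|$, as is the case for admissible operators, then every homogeneous polynomial $p$ of degree $j$ satisfies
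\begin{equation}\label{eq:freeze}
\|(L-L_0)p\|_{\infty,Q_r}\le Cr^{j-1}\|p\|_{\infty,Q_1}\qquad\text{for }r\le1 .
\end{equation}

\subsection{The leading term}

The following lemma makes no reference to the interface.

\begin{lemma}\label{lem:lead}
Let $j\ge0$ be an integer, and let $L$ be as in \eqref{eq:L} with $|a(z)-a(0)|\le\Lambda\|z\|$. Assume that
\[
\|u\|_{\infty,Q_r}\le r^{j-1/2},\qquad\|Lu\|_{\infty,Q_r}\le r^{j-3/2}\qquad\text{for all }r\le1 .
\]
Then there is a homogeneous polynomial $p$ of degree $j$, with $L_0p=0$ and $\|p\|_{\infty,Q_1}\le C$, such that $\cE(u-p,r)\le Cr^{j+1/2}$ for all $r\le1$.
\end{lemma}

\begin{proof}
Let $r\le\frac12$. By \eqref{eq:DG} we have $\|\nabla_vu\|_{2,Q_r}\le Cr^{j-3/2}$. Write
\[
L_0u=G_0+\dv_vG,\qquad G_0=Lu-b\cdot\nabla_vu,\qquad G=(a-a(0))\nabla_vu .
\]
By \eqref{eq:energy}, there is $\psi$ with $L_0(u-\psi)=0$ in $Q_r$ and $\|\psi\|_{2,Q_r}\le Cr^{j+1/2}$.

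Let $V=\{p\in\cP_j:L_0p=0\}$ and $e(r)=\min_{p\in V}\|u-p\|_{2,Q_r}$, and let $p_r$ be a minimizer. The function $H=u-\psi-p_r$ solves $L_0H=0$ in $Q_r$. Since $L_0$ is homogeneous, the Taylor polynomial of $H$ of degree $j$ belongs to $V$. By \eqref{eq:hypo}, it differs from $H$ by at most $C\theta^{j+1}\|H\|_{2,Q_r}$ in $Q_{\theta r}$, for any $\theta\le\frac12$. Therefore
\[
e(\theta r)\le C\theta^{j+1}e(r)+C\theta^{-2n-1}r^{j+1/2}.
\]
Fix $\theta$ so that $C\theta^{1/2}\le\frac12$. Iterating gives $e(r)\le Cr^{j+1/2}$ for all $r\le1$. Lemma \ref{lem:camp} then provides $p\in V$ with bounded coefficients and $\|u-p\|_{2,Q_r}\le Cr^{j+1/2}$.

It follows that $\|p\|_{2,Q_r}\le Cr^{j-1/2}$, so $p$ is homogeneous of degree $j$. By \eqref{eq:freeze}, we have $\|L(u-p)\|_{\infty,Q_r}\le Cr^{j-3/2}$. Applying \eqref{eq:DG} to $u-p$ gives the bound in $L^\infty$.
\end{proof}

\subsection{Correctors}

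We first construct the only corrector that is not a piecewise polynomial. It plays the role of the Tricomi solution of \cite{RW25}.

\begin{lemma}\label{lem:T}
There is a continuous function $\cT:\R^2\to\R$, with $\partial_v\cT$ locally bounded, such that
\[
v\partial_x\cT-\partial_v^2\cT=|x|\quad\text{in }\R^2,\qquad \cT(\lambda^3x,\lambda v)=|\lambda|^5\cT(x,v)\quad\text{for all }\lambda\in\R .
\]
\end{lemma}

\begin{proof}
Let $A=v\partial_x-\partial_v^2$, and let $\omega$ be the convolution of $s\mapsto|s|$ with the centered Gaussian of variance $\frac23$. Then $\omega$ is smooth and even, and $|\omega'|\le1$. The function
\[
\Theta(t,x,v)=t^{3/2}\omega\big(t^{-3/2}x-t^{-1/2}v\big)
\]
is the solution of the heat equation with initial datum $|\cdot|$, evaluated at time $t^3/3$ and position $x-tv$. Hence $\partial_t\Theta+A\Theta=0$, $\Theta(0,x,v)=|x|$ and $|\partial_v\Theta|\le t$.

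The map $\eps\mapsto\omega(\eps^3x-\eps v)$ is even, so its Taylor expansion contains only even powers of $\eps$. Taking $\eps=t^{-1/2}$ gives
\begin{equation}\label{eq:Theta}
\Theta=t^{3/2}p_0+t^{1/2}p_2+t^{-1/2}p_4+O(t^{-3/2})\qquad\text{as }t\to\infty,
\end{equation}
where $p_i(x,v)$ is a homogeneous polynomial of degree $i$. This holds locally uniformly in $(x,v)$, also after differentiation in $v$. There is no term of order $t^{-1}$, and so
\[
\cT=\int_0^\infty\big(\Theta-t^{3/2}p_0-t^{1/2}p_2-t^{-1/2}p_4\big)\,dt
\]
converges locally uniformly, together with its derivative in $v$. The integrand is even in $(x,v)$ and homogeneous of degree three in $(t,x,v)$. This gives the stated homogeneity.

Let $\cT_\tau$ be the same integral over $(0,\tau)$. Since $A\int_0^\tau\Theta\,dt=|x|-\Theta(\tau)$, we get from \eqref{eq:Theta}
\[
A\cT_\tau=|x|+\tau^{5/2}\pi_1+\tau^{3/2}\pi_2+\tau^{1/2}\pi_3+O(\tau^{-1/2})
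\]
for some polynomials $\pi_i(x,v)$. The left side converges to $A\cT$ in distributions as $\tau\to\infty$. Hence all $\pi_i$ vanish, and $A\cT=|x|$.
\end{proof}

Let $L$ be admissible in $Q_1(z_0)$. We consider three kinds of centers:
\begin{itemize}
\item[(I)] \emph{interior:} $Q_1(z_0)\subset\{x_n>0\}$;
\item[(N)] \emph{non-grazing:} $x_{0,n}=0$ and $|v_{0,n}|\ge\frac18$;
\item[(G)] \emph{grazing:} $x_{0,n}=v_{0,n}=0$, and $L$ is even.
\end{itemize}
In case (G), recentering at $z_0$ commutes with $R$.

\begin{lemma}\label{lem:corr}
Let $j\ge2$, and let $g$ agree on each side with a homogeneous polynomial $g^\pm$ of degree $j-2$ whose coefficients are bounded by one. In case {\rm(G)}, assume also that $g$ is even and $j\le5$. Then there is a continuous function $q$ such that
\[
|q|\le C\|z\|^j,\qquad |Lq-g|\le C\|z\|^{j-1}\qquad\text{in }Q_1 .
\]
In case {\rm(G)} it is even. It is piecewise regular, except possibly in case {\rm(G)} with $j=5$.
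\end{lemma}

\begin{proof}
The operator $A=v\cdot\nabla_x-a(0):D_v^2$ lowers degrees by two, so $e^{-tA}$ acts on polynomials as a finite sum. If $P$ is a homogeneous polynomial of degree $j-2$, then
\[
JP=\int_0^te^{-(t-\tau)A}P(\tau,\cdot,\cdot)\,d\tau
\]
is a homogeneous polynomial of degree $j$ with $L_0JP=P$ and $JP|_{t=0}=0$.

\emph{Case} (I). Take $q=Jg^+$ and use \eqref{eq:freeze}.

\emph{Case} (N). In the centered coordinates the interface is $\{s=0\}$, where $s=t+x_n/v_{0,n}$. Set $q(t,x,v)=(Jg^\pm)(s,x,v)$ on the respective sides. Then $q$ vanishes on the interface, so it is continuous. Since $x_n$ has higher degree than $t$, the difference $q-Jg^\pm$ consists of monomials of degree at least $j+1$, with bounded coefficients. Their images under $L$ are $O(\|z\|^{j-1})$, and we conclude by \eqref{eq:freeze}.

\emph{Case} (G). Split $g^+$ into its even part $g_e$ and its odd part. As $j-2\le3$, the odd part has the form $v_n\pi+cx_n$. Here $\pi$ is an even homogeneous polynomial of degree $j-3\le2$ (zero if $j=2$), and $c$ is a constant that vanishes unless $j=5$. Since $g$ is even,
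\[
g=g_e+\sgn(x_n)v_n\pi+c|x_n| .
\]
The function $L_0\pi$ is also a constant that vanishes unless $j=5$. Set
\[
q=Jg_e+|x_n|\pi+(c-L_0\pi)\,\cT(x_n,v_n).
\]
This function is homogeneous of degree $j$. It is even, because $A$ commutes with $R$ by \eqref{eq:block}. The identity $L_0(|x_n|\pi)=\sgn(x_n)v_n\pi+|x_n|L_0\pi$ and Lemma \ref{lem:T} give $L_0q=g$. We estimate $L-L_0$ on the first two terms by \eqref{eq:freeze}. For the last one, \eqref{eq:block} and homogeneity give $(L-L_0)\cT=b^n\partial_{v_n}\cT=O(\|z\|^4)$.
\end{proof}

\subsection{Expansion at interior, non-grazing and grazing points}

From now on $k\ge1$, and we normalize solutions by
\begin{equation}\label{eq:norm}
\|u\|_{\infty,Q_1(z_0)}+\|Lu\|_{C^{k-1,1}_\ell(Q^+_1(z_0))}+\|Lu\|_{C^{k-1,1}_\ell(Q^-_1(z_0))}\le1 .
\end{equation}
It is understood that $Lu$ is a bounded function in $Q_1(z_0)$.

\begin{proposition}\label{prop:exp}
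Let $L$ be admissible in $Q_1(z_0)$, and let $u$ satisfy \eqref{eq:norm}. Assume {\rm(I)} or {\rm(N)}, or assume {\rm(G)} with $u$ even and $k=4$. Then there is a continuous, piecewise regular function $m$ such that
\[
\|u-m\|_{\infty,Q_r(z_0)}+r^2\|L(u-m)\|_{\infty,Q_r(z_0)}\le Cr^{k+1}\qquad\text{for all }r\le1 .
\]
\end{proposition}

\begin{proof}
We construct continuous functions $m_j$ for $-1\le j\le k+1$ such that
\begin{equation}\label{eq:ind}
\cE(u-m_j,r)\le Cr^{j+1/2}\qquad\text{for all }r\le1 .
\end{equation}
They are piecewise regular for $j\le k$, and they are even in case (G). We start with $m_{-1}=0$.

Suppose that $m_{j-1}$ is given, and put $F=Lu-Lm_{j-1}$. On each side, $F$ has bounded $C^{k-1,1}_\ell$ norm. By \eqref{eq:poly}, its Taylor polynomials at the origin have bounded coefficients. Truncating them at degree $j-2$ gives a piecewise polynomial $g$ with
\[
\|F-g\|_{\infty,Q_r}\le Cr^{j-1}.
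\]
By \eqref{eq:ind} for $j-1$, we have $\|F\|_{\infty,Q_r}\le Cr^{j-5/2}$. Thus $g$ is homogeneous of degree $j-2$. In case (G) it is even, because $F$ is even. Let $q$ be the corrector given by Lemma \ref{lem:corr}; if $j\le1$, then $g=0$ and we take $q=0$. The function $U=u-m_{j-1}-q$ satisfies
\[
\|U\|_{\infty,Q_r}\le Cr^{j-1/2},\qquad\|LU\|_{\infty,Q_r}\le Cr^{j-1}.
\]
Lemma \ref{lem:lead} yields a homogeneous polynomial $p$ of degree $j$ such that $m_j=m_{j-1}+q+p$ satisfies \eqref{eq:ind}. In case (G), $U$ is even, so $p(z)-p(Rz)=O(\|z\|^{j+1/2})$ and $p$ is even too. This completes the induction.

At the last step $j=k+1$ we have $\cE(q+p,r)\le Cr^{k+1}$. Together with \eqref{eq:ind} for $m_{k+1}$, this proves the claim with $m=m_k$.
\end{proof}

\section{Boundary regularity}\label{sec:reg}

\subsection{Estimates in the half-space}\label{sub:half}

For $z_0$ with $x_{0,n}\ge0$, let $\delta=\delta(z_0)\ge0$ be the solution of
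\[
\delta^3+\delta^2|v_{0,n}|=x_{0,n}.
\]
Then $Q_\delta(z_0)\subset\{x_n>0\}$ and $\delta(S_rz_0)=r\delta(z_0)$. The quantity $\max\{\delta,|v_{0,n}|\}$ measures the distance to the grazing set.

\begin{proposition}\label{prop:half}
Let $x_{0,n}\ge0$, let $L$ be admissible in $Q_1(z_0)$, and let $u$ satisfy \eqref{eq:norm}. Assume one of the following:
\begin{itemize}
\item[(a)] $\max\{\delta(z_0),|v_{0,n}|\}\ge\frac18$;
\item[(b)] $k=4$, and $u$ and $L$ are even in $Q_1(z_0)\cap RQ_1(z_0)$.
\end{itemize}
Then the restriction $u^+$ of $u$ to $Q^+_1(z_0)$ satisfies $N_k(u^+;z_0,1)\le C$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:camp}, it suffices to show that
\begin{equation}\label{eq:goal}
\min_{p\in\cP_k}\|u-p\|_{\infty,Q_r^+(z_0)}\le Cr^{k+1}\qquad\text{for all }r\le1 .
\end{equation}
This is trivial for $r\ge\frac18$. We treat three cases in order, and reduce each of the last two to the preceding ones. After a fixed dilation, Proposition \ref{prop:exp} also applies in cylinders of radius $\frac18$ or $\frac12$.

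\emph{Case 1: $\delta\ge\frac18$.} Apply Proposition \ref{prop:exp}(I) in $Q_{1/8}(z_0)$, and replace $m$ by its Taylor polynomial at $z_0$.

\emph{Case 2: $\delta<\frac18\le|v_{0,n}|$.} Put $\rho=\delta$ and $z_1=z_0\circ(-\sgn(v_{0,n})\delta^2,-\delta^3e_n,0)$. This point is of type (N).

\emph{Case 3: $\delta<\frac18$ and $|v_{0,n}|<\frac18$.} Then (b) holds. Put $\rho=\max\{\delta,|v_{0,n}|\}$ and $z_1=z_0\circ(0,-x_{0,n}e_n,-v_{0,n}e_n)$. This point is of type (G).

In Cases 2 and 3 we have $\rho<\frac18$, and both $\|z_0^{-1}\circ z_1\|$ and $\|z_1^{-1}\circ z_0\|$ are at most $2\rho$. Thus, for $r\le\frac18$,
\[
Q_r(z_0)\subset Q_{r+2\rho}(z_1)\subset Q_{1/2}(z_1)\subset Q_1(z_0).
\]
Proposition \ref{prop:exp} in $Q_{1/2}(z_1)$ gives a continuous, piecewise regular $m$ with
\begin{equation}\label{eq:large}
\|u-m\|_{\infty,Q_r(z_0)}+r^2\|L(u-m)\|_{\infty,Q_r(z_0)}\le Cr^{k+1}\qquad\text{for }\rho\le r\le\tfrac18 .
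\end{equation}
On $Q^+_r(z_0)$, the function $m$ is within $Cr^{k+1}$ of its Taylor polynomial at $z_0$. So it remains to prove \eqref{eq:goal} for $u-m$ and $r<\rho$.

Set $\hat u=\rho^{-k-1}(u-m)(S_\rho\,\cdot)$ and $\hat z_0=S_{1/\rho}z_0$. By \eqref{eq:large}, $\hat u$ and $L^\rho\hat u$ are bounded by $C$ in $Q_1(\hat z_0)$. The $C^{k-1,1}_\ell$ seminorm of $L^\rho\hat u$ on each side is $\rho$ times that of $Lu-Lm$, so it is bounded too. Hence $\hat u/C$ satisfies \eqref{eq:norm} for the admissible operator $L^\rho$.

In Case 2 we have $\delta(\hat z_0)=1$, so Case 1 applies to $\hat u$. In Case 3 we have $\max\{\delta(\hat z_0),|\hat v_{0,n}|\}=1$, so Case 1 or Case 2 applies. Thus \eqref{eq:goal} holds for $\hat u$, and scaling back finishes the proof.
\end{proof}

\subsection{The source term}

We return to the original variables. The seminorm $[h]_*$ only sees interior cylinders, and it does not control the size of $h$. The next lemma deals with both points. It propagates a bound along the lines of $X$ and $\nabla_v$, much like the trajectory argument in \cite{GM22}.

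\begin{lemma}\label{lem:h}
Let $f$ and $h$ be as in Theorem \ref{thm:main}. Let $z_0\in\cD'$ and $r\le c_1\jp{v_0}^{-2}$, where $c_1=c_1(\Omega)$ is small, and assume that $4r^2<t_0<T-4r^2$. Then
\[
N_3(h;z_0,r)\le C\big(r^4[h]_*+r^{-4n-4}\|f\|_{L^1(\cD\cap Q_{2r}(z_0))}\big).
\]
\end{lemma}

\begin{proof}
Write $h_r=h(z_0\circ S_r\,\cdot)$, $f_r=f(z_0\circ S_r\,\cdot)$ and $M=r^4[h]_*$. Let $d$ be a smooth function with $\Omega=\{d>0\}$ that equals the signed distance near $\partial\Omega$. For $|t|<4$, the rescaled domain is $\{\sigma>0\}$, where $\sigma(t,x)=r^{-3}d(x_0+r^2tv_0+r^3x)$.

\emph{Step 1: an interior cylinder.} On the set $\{|t|<4,\ |x|<8\}$, the gradient of $\sigma$ varies by at most $Cr\jp{v_0}^2\le\frac1{10}$. If $\sigma>0$ on this whole set, let $e$ be any unit vector. Otherwise $x_0$ is close to $\partial\Omega$, and we take the unit vector $e=\nabla_x\sigma(0)$. We assume that $\partial_t\sigma(0)\ge0$; the other case is the same with $t$ and $v$ reversed. Let
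\[
U=\{|t-3|<1,\ |x-5e|<1\}.
\]
We claim that if $|t|,|x|<1$ and $\sigma(t,x)\ge0$, then $\sigma>0$ on the segment from $(t,x)$ to any $(t',x')\in U$, except possibly at its starting point. Only the case $e=\nabla_x\sigma(0)$ needs an argument. Here $0<t'-t<5$, $|x'-x|<7$ and $e\cdot(x'-x)>3$, so $\sigma$ increases along the segment.

In particular, $U\times B_1=Q_1((3,5e,0))$ lies in the rescaled domain, and it is contained in $Q_2$. So there is $p\in\cP_3$ such that $g=h_r-p$ satisfies $|g|\le CM$ in $U\times B_1$.

\emph{Step 2: propagation.} Elements of $\cP_3$ are affine along the integral curves of $X$ and at most cubic in $v$. Using the definition of $[h]_*$ in small interior cylinders, we get
\[
|X^2g|+|D_v^4g|\le CM\qquad\text{in the rescaled domain.}
\]
Now consider a function on an interval of bounded length. If it is bounded by $CM$ on a subinterval of fixed length, and its second or fourth derivative is bounded by $CM$ everywhere, then it is bounded by $CM$ everywhere, with a larger $C$. We use this three times.

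First, lines in $v$ give $|g|\le CM$ in $U\times B_4$. Second, fix $|t|,|x|<1$ with $\sigma(t,x)>0$. The velocities $v=(x'-x)/(3-t)$ with $|x'-5e|<\frac12$ fill a ball of radius at least $\frac18$ inside $B_4$. For each of them, the integral curve of $X$ from $(t,x,v)$ to $(3,x',v)$ stays in the domain by Step 1, and it spends its last $\frac18$ units of time in $U\times B_4$. So $|g(t,x,\cdot)|\le CM$ on this ball. Third, lines in $v$ give
\begin{equation}\label{eq:hp}
|h_r-p|\le CM\qquad\text{in }Q_1\cap\{\sigma>0\}.
\end{equation}

\emph{Step 3: the size of $p$.} Fix a nonzero $\eta\in C_c^\infty(U\times B_1)$ with $\eta\ge0$. Testing $(X-\Delta_v)f_r=r^2h_r$ with $\eta p$ gives
\[
\int\eta p^2=-r^{-2}\int f_r\,(X+\Delta_v)(\eta p)-\int\eta pg .
\]
All norms on $\cP_3$ are equivalent, so $\|p\|_{\infty,Q_1}\le C(r^{-2}\|f_r\|_{L^1(U\times B_1)}+M)$. By \eqref{eq:hp}, the supremum of $|h_r|$ over $Q_1\cap\{\sigma>0\}$ is therefore bounded by the right side of the claimed estimate.

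Finally, Steps 1 and 2 apply to every radius $\rho\le r$. They show that $\cD\cap Q_\rho(z_0)$ contains a cylinder of radius $\rho/2$, and that on this set $h$ is within $C\rho^4[h]_*$ of an element of $\cP_3$. Lemma \ref{lem:camp} completes the proof.
\end{proof}

\subsection{Regularity in general domains}

By \eqref{eq:refl} and \eqref{eq:DG}, $f$ has a representative that is continuous in $\cD'$. We work with this representative.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Fix a point of $\cD'\setminus\gamma_0$ and a chart centered at its position. We can choose a small $r$ such that $\max\{\delta(z),|v_n|\}\ge2r$ for all $z$ in a neighborhood of its image in $\{x_n\ge0\}$. For such $z$, the closure of $Q_r(z)$ avoids the grazing set. Hence $\bar h$ is smooth up to the interface on each side of $Q_r(z)$, with uniform bounds. By Lemma \ref{lem:chart} and Proposition \ref{prop:half}(a), $N_k(\tilde f;z,r)$ is bounded on this neighborhood for every $k$.

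Locally we have $\|z^{-1}\circ z'\|\le C|z-z'|^{1/3}$. Taking $k+1=3j$ and truncating, we find for each $z$ a polynomial $p_z$ of ordinary degree less than $j$ such that $|\tilde f(z')-p_z(z')|\le C|z-z'|^j$. By Campanato's theorem \cite{Cam64}, a function with this property on a half-ball, uniformly in $z$, is $C^{j-1}$ up to the boundary. Since $j$ is arbitrary, $\tilde f$ is smooth near the point, and so is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Let $K=\|\jp v^{8n+14}f\|_{L^1(\cD)}+[h]_*$, which we may assume to be finite. Fix $z_0\in I\times\overline\Omega\times\R^n$ and a chart centered at $x_0$. Put $r=c\jp{v_0}^{-2}$, where $c$ is small in terms of $n$, $\Omega$ and the distance from $I$ to $\{0,T\}$. Then
\begin{equation}\label{eq:weight}
\int_{\cD\cap\{\jp v\ge\jp{v_0}/C\}}|f|\le CKr^{4n+7}.
\end{equation}
Let $\zeta=S_{1/r}\Phi(z_0)$, $u=\bar f(S_r\,\cdot)$ and $L=\bar L^r$, so that $Lu=r^2\bar h(S_r\,\cdot)$. Both $u$ and $L$ are even. By Lemma \ref{lem:chart}, used with $r$ and with $2r$, the operator $L$ is admissible in $Q_1(\zeta)$ and satisfies \eqref{eq:L} in $Q_2(\zeta)$.

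Every point of $Q_{2r}(\Phi(z_0))$ has the form $\Phi(z_1)$ or $R\Phi(z_1)$. Here $z_1\in\cD'$, $|t_1-t_0|<4r^2$, $x_1\in\frac12B$, and $\jp{v_1}$ is comparable to $\jp{v_0}$. Hence \eqref{eq:weight} gives
\[
\|u\|_{1,Q_2(\zeta)}\le CKr^5 .
\]
Next we apply Lemma \ref{lem:h} at $z_1$, with radius a fixed multiple of $r$, and then Lemma \ref{lem:chart}. Using \eqref{eq:weight} again, we obtain $N_3(\tilde h;\Phi(z_1),3r)\le CKr^3$. Since $Q_1(\zeta)\subset Q_3(z)$ for every $z\in\overline{Q_1(\zeta)}$, and since $R$ preserves $\|\cdot\|$ and $\cP_3$, this implies
\[
\|Lu\|_{\infty,Q_2(\zeta)}+\|Lu\|_{C^{3,1}_\ell(Q^\pm_1(\zeta))}\le CKr^5 .
\]
By \eqref{eq:DG}, also $\|u\|_{\infty,Q_1(\zeta)}\le CKr^5$. Proposition \ref{prop:half}(b) and Lemma \ref{lem:chart} now give
\[
N_4(f;z_0,r')\le CKr^5,\qquad r'=r/C .
\]

In particular, $|f(z_0)|\le CK\jp{v_0}^{-10}$, and this holds at every point of $I\times\overline\Omega\times\R^n$. Moreover, there is $p\in\cP_4$ with $|p|\le CKr^5$ in $Q_{r'}(z_0)$ such that
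\begin{equation}\label{eq:final}
|f(z)-p(z)|\le CK\varrho^5,\qquad\varrho=\|z_0^{-1}\circ z\|,
\end{equation}
whenever $z\in\cD'$ and $\varrho<r'$.

It remains to consider $z\in I\times\overline\Omega\times\R^n$ with $\varrho\ge r'$. Then $|p(z)|\le CKr^5(\varrho/r')^4\le CK\varrho^5$. Also $\varrho\ge\jp v^{-2}/C$, because either $\varrho\ge|v-v_0|\ge1$ or $\jp v$ is comparable to $\jp{v_0}$. Therefore $|f(z)|\le CK\jp v^{-10}\le CK\varrho^5$. So \eqref{eq:final} holds for these $z$ as well, and the proof is complete.
\end{proof}

\section{A counterexample}\label{sec:ex}

We prove the last assertion of Theorem \ref{thm:main}. After a rigid motion, $\Omega\cap B_\rho=\{x_n>0\}\cap B_\rho$ for some $\rho>0$. Choose even functions $\chi,\eta\in C_c^\infty(B_\rho\times B_1)$ such that $\chi=1$ near the origin and $\eta=1$ near $\supp\chi$. Let $A=v\cdot\nabla_x-\Delta_v$. Kolmogorov's semigroup $e^{-\tau A}$ is the shear $(x,v)\mapsto(x-\tau v,v)$ combined with a nondegenerate Gaussian average. It preserves even functions and Lipschitz functions, and it maps bounded functions to smooth ones. Set
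\[
g=\chi|x_n|,\qquad \psi=\int_0^1e^{-\tau A}g\,d\tau,\qquad f=\eta\psi .
\]
Then $\psi$ is even and Lipschitz, and $A\psi=g-e^{-A}g$. By hypoellipticity, $\psi$ is smooth outside $\supp\chi$. Hence
\[
Af=g+g_1,\qquad g_1=-\eta e^{-A}g+[A,\eta]\psi\in C_c^\infty(B_\rho\times B_1).
\]
On $\overline\Omega\times\R^n$ the right side equals $h=\chi x_n+g_1$, which is smooth and compactly supported. Since $f$ is even and Lipschitz, it is a stationary weak solution to \eqref{eq:K}--\eqref{eq:SR}.

Near the origin we have $A(f-\cT(x_n,v_n))=g_1$, so $f-\cT(x_n,v_n)$ is smooth there. Suppose that $f\in C^5_\ell(I\times\overline\Omega\times\R^n)$. Then $\cT$ agrees on $\{x\ge0\}$ with a polynomial, up to an error $o(|x|^{5/3}+|v|^5)$ at the origin. By homogeneity it follows that
\[
\cT=\alpha v^5+\beta xv^2\qquad\text{for }x\ge0 .
\]
The symmetry $\cT(0,v)=\cT(0,-v)$ forces $\alpha=0$. The equation for $\cT$ then reads $\beta(v^3-2x)=x$, which is impossible. This completes the proof of Theorem \ref{thm:main}. \qed

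\begin{thebibliography}{GHJO20}

\bibitem[Ber55]{Ber55} L. Bers, \emph{Local behavior of solutions of general linear elliptic equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 473--496.

\bibitem[Cam64]{Cam64} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{18} (1964), 137--160.

\bibitem[DGY22]{DGY22} H. Dong, Y. Guo, and T. Yastrzhembskiy, \emph{Kinetic Fokker-Planck and Landau equations with specular reflection boundary condition}, Kinet. Relat. Models \textbf{15} (2022), 467--516.

\bibitem[GIMV19]{GIMV19} F. Golse, C. Imbert, C. Mouhot, and A. Vasseur, \emph{Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{19} (2019), 253--295.

\bibitem[GM22]{GM22} J. Guerand and C. Mouhot, \emph{Quantitative De Giorgi methods in kinetic theory}, J. \'Ec. polytech. Math. \textbf{9} (2022), 1159--1181. Numbering as in arXiv:2103.09646.

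\bibitem[GHJO20]{GHJO20} Y. Guo, H. J. Hwang, J. W. Jang, and Z. Ouyang, \emph{The Landau equation with the specular reflection boundary condition}, Arch. Ration. Mech. Anal. \textbf{236} (2020), 1389--1454.

\bibitem[Han98]{Han98} Q. Han, \emph{On the Schauder estimates of solutions to parabolic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{27} (1998), 1--26.

\bibitem[Han00]{Han00} Q. Han, \emph{Schauder estimates for elliptic operators with applications to nodal sets}, J. Geom. Anal. \textbf{10} (2000), 455--480.

\bibitem[H\"or67]{Hor67} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem[IS21]{IS21} C. Imbert and L. Silvestre, \emph{The Schauder estimate for kinetic integral equations}, Anal. PDE \textbf{14} (2021), 171--204.

\bibitem[KW26a]{KW26a} K. Kim and M. Weidner, \emph{Sharp regularity near the grazing set for kinetic Fokker-Planck equations}, arXiv:2603.04121 (2026).

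\bibitem[KW26b]{KW26b} K. Kim and M. Weidner, \emph{Kinetic Fokker-Planck equations with Maxwell boundary conditions}, arXiv:2607.20076 (2026).

\bibitem[Kol34]{Kol34} A. Kolmogoroff, \emph{Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung)}, Ann. of Math. (2) \textbf{35} (1934), 116--117.

\bibitem[Loh23]{Loh23} A. Loher, \emph{Quantitative Schauder estimates for hypoelliptic equations}, arXiv:2305.00463 (2023).

\bibitem[PP04]{PP04} A. Pascucci and S. Polidoro, \emph{The Moser's iterative method for a class of ultraparabolic equations}, Commun. Contemp. Math. \textbf{6} (2004), 395--417.

\bibitem[Pri16]{Pri16} H. Price, \emph{Pointwise Schauder estimates of parabolic equations in Carnot groups}, arXiv:1601.03418 (2016).

\bibitem[RW25]{RW25} X. Ros-Oton and M. Weidner, \emph{Optimal regularity for kinetic Fokker-Planck equations in domains}, arXiv:2505.11943 (2025).

\bibitem[Sil22]{Sil22} L. Silvestre, \emph{H\"older estimates for kinetic Fokker-Planck equations up to the boundary}, Ars Inven. Anal. (2022), Paper No. 6.

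\bibitem[Zhu24]{Zhu24} Y. Zhu, \emph{Regularity of kinetic Fokker-Planck equations in bounded domains}, Ann. H. Lebesgue \textbf{7} (2024), 1323--1366.

\end{thebibliography}

\end{document}
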